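\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\rs{\hat{\mathbb{C}}}
\newcommand\Ht{\mathbb{H}^3}
\newcommand\Area{\operatorname{Area}}
\newcommand\inj{\operatorname{inj}}

\title{Renormalized volume, horoballs and the convex core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bounds of Bridgeman and Canary on the difference
between the convex core volume and the renormalized volume of a convex
cocompact hyperbolic 3-manifold. An inclusion between two large subsets of the
manifold takes the place of the variational theory of $W$-volume, and the
remaining estimates follow from classical facts about disks and annuli.
When the boundary is compressible, all the constants improve.
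\end{abstract}

\maketitle

\section{Introduction}

Krasnov and Schlenker \cite{KS} developed the theory of the renormalized
volume $V_R(M)$ of a convex cocompact hyperbolic 3-manifold $M$. Schlenker
\cite{Sch} proved that for quasifuchsian manifolds it stays within a distance,
depending only on the genus, of the volume $V_C(M)$ of the convex core $C(M)$.
Bridgeman and Canary \cite{BC17} extended this comparison to every convex
cocompact manifold. We give a short proof of their three theorems.

Throughout, $M=\Ht/\Gamma$ is orientable, convex cocompact and not closed, and
$\Gamma$ is non-abelian. We write $\Omega$ for the domain of discontinuity,
$\rho$ for its Poincar\'e metric, and $\partial_cM=\Omega/\Gamma$ for the
conformal boundary. The boundary $\partial C(M)$ is intrinsically a hyperbolic
surface; as usual, both sides of a two-dimensional core are counted. We put
$\chi=\chi(\partial C(M))=\chi(\partial_cM)$.

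The first theorem treats incompressible boundary, which is the case where
every component of $\Omega$ is simply connected.

\begin{theorem}\label{incomp}
Suppose that $\partial C(M)$ is incompressible. Then
$$0\le V_C(M)-V_R(M)\le 6.89\,|\chi|,$$
and the difference vanishes exactly when $\partial C(M)$ is totally geodesic.
\end{theorem}

For compressible boundary, let $\eta$ be the injectivity radius of the boundary
of the convex hull $\widetilde{C(M)}\subset\Ht$ of the limit set, and let $\nu$
be the injectivity radius of $(\Omega,\rho)$. Thus $2\eta$ and $2\nu$ are the
lengths of the shortest closed geodesics on $\partial C(M)$ and $\partial_cM$
that represent the identity of $\Gamma$.

\begin{theorem}\label{eta}
Suppose that $\partial C(M)$ is compressible. Then
$$0<V_C(M)-V_R(M)\le|\chi|\left(11\log\frac1{\min\{1,\eta\}}+60\right).$$
When $\eta\le\sinh^{-1}(1)$, we also have
$$V_C(M)-V_R(M)\ge\pi\log\frac1\eta+\pi\log 2.$$
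\end{theorem}

\begin{theorem}\label{nu}
Suppose that $\partial C(M)$ is compressible. Then
$$0<V_C(M)-V_R(M)\le|\chi|\left(\frac{52}\nu+42\right).$$
When $\nu\le\frac12$, we also have
$$V_C(M)-V_R(M)\ge\frac{15}\nu-18.$$
\end{theorem}

Theorem \ref{incomp} is \cite[Theorem 1.1]{BC17}. Theorems 1.2 and 1.3 of that
paper have $45,67,1.79$ in place of $11,60,\pi\log2$, and $205,202,9,9$ in place
of $52,42,15,18$. They follow from the statements above, since $\pi\log2>2.17$
and $15/\nu-18\ge9/\nu-9$ for $\nu\le\frac12$.

The proof in \cite{BC17} rests on Schlenker's monotonicity theorem for
$W$-volume, the regularity and curvature of the Thurston metric, the
Beardon--Pommerenke estimates, and the four bounds on total bending in
\cite{BC05}. Two later simplifications are closest to this paper.
Bridgeman, Brock and Bromberg \cite{BBB} bound the Thurston metric by means of
the Schwarzian derivative. By integrating over the thin part they recover the
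upper bound on bending in terms of $\nu$, with unspecified constants.
Bridgeman and Bromberg \cite{BB24} derive monotonicity, for smooth metrics, from
an exact formula for the change of $W$-volume, within their variational theory
of Epstein surfaces.

Our proof is shorter for two reasons. First, the only fact we need about
$W$-volume is an inequality, Lemma \ref{compare}, which expresses that one
subset of $M$ lies inside another. No surface is deformed, and the metrics at
infinity need only be continuous. Theorem \ref{incomp} then follows from the
Schwarz lemma and Bieberbach's inequality $|a_2|\le2$. Second, the four
estimates in the compressible case come from the single chain
$$\log\frac1\eta\ \lesssim\ V_C(M)-V_R(M)\ \lesssim\ \frac{|\chi|}\nu\
\lesssim\ |\chi|\log\frac1\eta\qquad(\eta\text{ small}),$$
each link of which is a brief application of the collar theorem. The bending
lamination enters only in the first link, through two standard facts.

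\section{Renormalized volume of convex bodies}

For $x\in\Ht$, let $v_x$ be the visual metric on $\rs$, of curvature $1$.
We treat conformal metrics as length densities. For fixed $z$, the function
$x\mapsto\log v_x(z)$ is $1$-Lipschitz, is constant on horospheres based at $z$,
and grows at unit rate along rays to $z$.

A {\em convex body} is a non-empty compact set $N\subset M$ whose preimage
$\widetilde N\subset\Ht$ is convex. Its {\em metric at infinity} is the
continuous conformal metric on $\partial_cM$ given by
$$g_N(z)=\max_{x\in\widetilde N}v_x(z),\qquad z\in\Omega.$$
The maximum is attained at the unique point $p(z)$ where a horoball growing from
$z$ first touches $\widetilde N$. The rays from $p(z)$ to $z$ are the outward
normal rays of $\widetilde N$, so they give coordinates
$(z,t)\in\partial_cM\times(0,\infty)$ on $M-N$, where $t$ is the distance to $N$
(see \cite[Chapter II.1]{EM}). If $x\in\Ht$ has coordinates $(z,t)$, then
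\begin{equation}\label{ray}
v_x(z)=e^tg_N(z).
\end{equation}

If $\partial N$ is smooth, and $H$ is the average of its principal curvatures,
the {\em $W$-volume} of $N$ is $W(N)=V(N)-\frac12\int_{\partial N}H\,dA$.
For large $s$, removing the horoballs $\{x:v_x(z)>e^s\rho(z)\}$, $z\in\Omega$,
leaves Epstein's convex body $E_s\subset M$, which has smooth boundary and
metric at infinity $e^s\rho$ \cite{Ep}. By definition,
\begin{equation}\label{def}
V_R(M)=W(E_s)-\pi s|\chi|.
\end{equation}

We begin with the usual computation for equidistant surfaces, in a form that
applies to every convex body.

\begin{lemma}\label{steiner}
Let $N$ be a convex body and $g=g_N$. There are measurable functions
$\lambda_1,\lambda_2:\partial_cM\to[-1,1]$ such that the volume element of $M-N$ is
\begin{equation}\label{dV}
dV=\tfrac14(e^t+\lambda_1e^{-t})(e^t+\lambda_2e^{-t})\,dt\,dA_g.
\end{equation}
If $N=C(M)$, we may take $\lambda_1=1$. If $\partial N$ is smooth, then $g$ has
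curvature $-\frac12(\lambda_1+\lambda_2)$ and
\begin{equation}\label{W}
W(N)=V(N)-\tfrac18\int(1-\lambda_1\lambda_2)\,dA_g.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma\subset\Ht$ be the convex surface $t=1$. At each point it is touched
from inside by the unit ball about $p(z)$, and from outside by the surface at
distance $1$ from a support plane at $p(z)$. So $\Sigma$ is $C^{1,1}$, and its
principal curvatures $k_1\le k_2$, defined almost everywhere, lie in
$[\tanh1,\coth1]$.

Use the hyperboloid model, and let $n$ be the outward unit normal at
$x\in\Sigma$. The point $(z,t)$ is $\cosh(t-1)x+\sinh(t-1)n$. The null vector
$x+n$ represents $z$, and the light cone induces on this section the metric
$v_x(z)=e\,g(z)$. In the $i$th principal direction, the ratio of length at level
$t$ to $g$-length is therefore
$$\frac{\cosh(t-1)+k_i\sinh(t-1)}{e^{-1}(1+k_i)}=\frac{e^t+\lambda_ie^{-t}}2,
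\qquad\text{where }\lambda_i=e^2\,\frac{1-k_i}{1+k_i}\in[-1,1].$$
The maps $x\mapsto z$ and $(x,t)\mapsto(z,t)\in\Ht-\widetilde N$ are locally
Lipschitz bijections, so the change of variables formula gives \eqref{dV}.

The convex hull of the limit set has no extreme points in $\Ht$. So if $N=C(M)$,
then $p(z)$ is interior to a geodesic segment in $\widetilde N$, which must lie
in the support plane. Above this segment, $\Sigma$ agrees with the equidistant
surface of the plane. Hence $k_1=\tanh1$ and $\lambda_1=1$.

Suppose that $\partial N$ is smooth. The $t$-derivative of the area element at
$t=0$ is $2H\,dA=\frac12(1-\lambda_1\lambda_2)\,dA_g$, which gives \eqref{W}.
Level $t$ has principal curvatures
$(e^t-\lambda_ie^{-t})/(e^t+\lambda_ie^{-t})$, so by the Gauss equation its
curvature form is $-\frac12(\lambda_1+\lambda_2)\,dA_g$. Its metric, scaled by
$2e^{-t}$, converges smoothly to $g$, so $g$ has the same curvature form.
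\end{proof}

We take \eqref{W} as the definition of $W(N)$ for an arbitrary convex body
(compare \cite{BBB,BB22}), and we put
$$d\mu_N=\tfrac12(\lambda_1+\lambda_2)\,dA_g.$$
In particular, $d\mu_{E_s}=dA_\rho$. If $f$ is continuous on $\partial_cM$, then
integrating \eqref{dV} in $t$ gives, as $r\to\infty$,
\begin{equation}\label{growth}
V\bigl(N\cup\{t\le r+f(z)\}\bigr)
=W(N)+\frac{e^{2r}}8\int e^{2f}dA_g+\frac12\int(r+f)\,d\mu_N+o(1).
\end{equation}

The next lemma is the main step.

\begin{lemma}\label{compare}
Let $N$ and $N'$ be convex bodies, and write $g_{N'}=e^fg_N$. Then $\mu_N$ has
total mass $2\pi|\chi|$, and
$$W(N')-W(N)\le\frac12\int f\,d\mu_N.$$
\end{lemma}

\begin{proof}
Let $N'_r$ be the closed $r$-neighborhood of $N'$. Suppose that $x$ lies over a
point of $N'_r-N$ and has coordinates $(z,t)$ with respect to $N$. By
\eqref{ray} and the Lipschitz property,
$e^tg_N(z)=v_x(z)\le e^rg_{N'}(z)$. Thus
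$$N'_r\subset N\cup\{t\le r+f(z)\}.$$
Compute the volume of each side by \eqref{growth}. The terms in $e^{2r}$ are
equal, because $dA_{g_{N'}}=e^{2f}dA_{g_N}$. What remains is
$$W(N')+\frac r2\int d\mu_{N'}\le W(N)+\frac r2\int d\mu_N+\frac12\int f\,d\mu_N+o(1).$$
Letting $r\to\infty$ shows that $\int d\mu_{N'}\le\int d\mu_N$. By symmetry the
masses are equal, and the choice $N'=E_s$ shows that they equal $2\pi|\chi|$.
The terms in $r$ now cancel as well.
\end{proof}

\medskip\noindent
{\bf Remark:} For smooth metrics, the lemma also follows from the exact formula
in \cite{BB24}, and it implies the monotonicity theorem of \cite{Sch}.
Schlenker uses nested horoballs to place one Epstein surface inside another,
and then differentiates $W$ along a family of surfaces between them. A different
description of $V_R$ by the volumes of large regions is given by Vargas Pallete
and Viana \cite{VV}.

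\section{The Thurston metric and the convex core}

Let $\tau=g_{C(M)}$. If $D$ is a round disk containing $z$, its Poincar\'e
density $\rho_D(z)$ is the maximum of $v_x(z)$ over the closed half-space facing
away from $D$. When $D\subset\Omega$, that half-space contains
$\widetilde{C(M)}$, so $\tau(z)\le\rho_D(z)$. Equality holds for the disk
cut off by the support plane at $p(z)$ perpendicular to the ray to $z$. Thus
$$\tau(z)=\min\{\rho_D(z): D\text{ is a round disk and }z\in D\subset\Omega\},$$
which is the {\em Thurston metric}. By the Schwarz lemma, $\rho\le\tau$, with
equality at $z$ exactly when the component of $\Omega$ containing $z$ is a round
disk. Consequently the ratio
$$m=\frac{\Area_\tau(\partial_cM)}{2\pi|\chi|}$$
is at least $1$, and $m=1$ exactly when all components of $\Omega$ are round
disks.

This one number controls the difference of the volumes. The following
inequalities are implicit in \cite[Section 4]{Sch}, where they are deduced from
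monotonicity and from the maximality of $W$ at the Poincar\'e metric.

\begin{prop}\label{squeeze}
For every $M$,
$$\frac\pi2|\chi|\,(m-1)\le V_C(M)-V_R(M)\le\frac\pi2|\chi|\,(m-1+\log m).$$
\end{prop}

\begin{proof}
Write $C=C(M)$ and $\tau=e^u\rho$, so that $u\ge0$. Since $\lambda_1=1$ for $C$,
we have $d\mu_C=\frac12(1+\lambda_2)\,dA_\tau\ge0$, and \eqref{W} becomes
$$V_C(M)-W(C)=\frac14\int(dA_\tau-d\mu_C)=\frac\pi2|\chi|\,(m-1).$$
Apply Lemma \ref{compare} to $C$ and $E_s$, in both orders. By \eqref{def} the
terms in $s$ cancel, leaving
$$0\le\frac12\int u\,d\mu_C\le W(C)-V_R(M)\le\frac12\int u\,dA_\rho.$$
The mean of $e^{2u}$ with respect to $dA_\rho$ is $m$. By Jensen's inequality,
the last term is at most $\frac\pi2|\chi|\log m$.
\end{proof}

To bound $m$ we use a form of Koebe's theorem, which for simply connected
domains appears in \cite{And,HMM}. The idea of applying such a bound to embedded
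balls is taken from \cite{BBB}. Let $\iota(z)\in(0,\infty]$ be the injectivity
radius of $(\Omega,\rho)$ at $z$.

\begin{lemma}\label{koebe}
For all $z\in\Omega$, we have $\tau(z)\le2\coth(\iota(z)/2)\,\rho(z)$.
\end{lemma}

\begin{proof}
The open ball $B\subset\Omega$ of radius $\iota(z)$ about $z$ is simply
connected, and its Poincar\'e density at $z$ is
$\rho_B(z)=\coth(\iota(z)/2)\rho(z)$. Let $\phi$ map the unit disk conformally
onto $B$, with $\phi(0)=z$. After a M\"obius change of coordinates, $z=0$ and
$\phi(\zeta)=\zeta+O(\zeta^3)$. If $c\in\mathbb C-B$, then
$c\phi/(c-\phi)=\zeta+\zeta^2/c+\cdots$ is holomorphic and univalent, so
Bieberbach's inequality \cite[Theorem 2.2]{Dur} gives $|1/c|\le2$. Hence $B$
contains the round disk of radius $\frac12$ about $0$, and
$\tau(0)\le4=2\rho_B(0)$.
\end{proof}

\section{Short compressible curves}

In this section $\partial C(M)$ is compressible. We use the collar theorem in
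the following form (see Buser \cite[Sections 4.1 and 4.2]{Bus}). A closed
orientable hyperbolic surface $Y$ has at most $\frac32|\chi(Y)|$ primitive closed
geodesics of length at most $2\sinh^{-1}(1)$, and they are simple. One of length
$2\epsilon$ has an embedded collar
$$dt^2+\cosh^2t\,d\sigma^2,\qquad \sigma\in\mathbb R/2\epsilon\mathbb Z,\qquad
|t|<w=\sinh^{-1}\Bigl(\frac1{\sinh\epsilon}\Bigr)=\log\coth\frac\epsilon2.$$
In the collar $\sinh(\inj_Y)=\sinh\epsilon\cosh t$, and outside all these
collars $\sinh(\inj_Y)\ge1$.

Since $\Gamma$ is torsion-free, the geodesics realizing $2\eta$ and $2\nu$ are
primitive. When they are short, they therefore have such collars, and the
collars lift homeomorphically to $\partial\widetilde{C(M)}$ and $\Omega$.

We first bound $m$ from above by averaging Lemma \ref{koebe}.

\begin{lemma}\label{upper}
If $b=\max\{1,1/\nu\}$, then $m\le32b-8$.
\end{lemma}

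\begin{proof}
Let $y=\min\{1,\sinh\iota\}$, regarded as a function on $\partial_cM$. Then
$y\ge1/b$, and Lemma \ref{koebe} gives
$$\frac{\tau^2}{\rho^2}\le\frac{4(1+\cosh\iota)^2}{\sinh^2\iota}
\le\frac{8(1+\cosh^2\iota)}{\sinh^2\iota}\le8+\frac{16}{y^2}$$
(the outer inequality also holds if $\iota=\infty$).
Let $0<\delta\le1$. Since $\iota\ge\inj_{\partial_cM}$, the set $\{y<\delta\}$
is covered by at most $\frac32|\chi|$ annuli $\{\sinh\epsilon\cosh t<\delta\}$.
Each has area at most $4\epsilon\delta/\sinh\epsilon\le4\delta$. So
$\{y<\delta\}$ has area at most $6|\chi|\delta$, which is less than the fraction
$\delta$ of the total area $2\pi|\chi|$. As
$y^{-2}=1+\int_y^12\delta^{-3}d\delta$, the mean of $y^{-2}$ is at most
$$1+\int_{1/b}^12\delta^{-2}\,d\delta=2b-1.$$
Hence $m\le8+16(2b-1)$.
\end{proof}

Next we show that a small $\nu$ forces an exponentially small $\eta$. Estimates
of this kind are due to Canary \cite{Can}. We use Teichm\"uller's inequality
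\cite[Sections 4-11 and 4-12]{Ahl}: if an annulus $A\subset\rs$ separates
$\{0,z_1\}$ from $\{z_2,\infty\}$, then
$$e^{2\pi\operatorname{mod}(A)}\le16\,(1+|z_2/z_1|).$$
Here $\{1<|z|<R\}$ has modulus $\frac1{2\pi}\log R$.

\begin{lemma}\label{neck}
We have $\displaystyle\frac1\nu\le\frac43+\frac2{\pi^2}\log\frac1{\min\{1,\eta\}}$.
\end{lemma}

\begin{proof}
We may assume that $\nu\le\frac34<\sinh^{-1}(1)$. The collar of the geodesic
realizing $2\nu$ lifts to an essential annulus $A\subset\Omega$, with
$$\operatorname{mod}(A)=\frac1{2\nu}\int_{-w}^w\frac{dt}{\cosh t}
=\frac1\nu\Bigl(\frac\pi2-\arctan\sinh\nu\Bigr)\ge\frac\pi{2\nu}-1.$$
Both components of $\rs-A$ contain limit points, and we place one from each at
$0$ and $\infty$. After scaling, the maximum of $|z|$ on the first component is
$e^{-a}$ and its minimum on the second is $e^a$, for some real $a$.

We claim that $\sinh a\le\pi/\eta$, and we may assume that $a>0$. The round
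disks with diameters $[e^{-a+i\theta},e^{a+i\theta}]$ lie in $\Omega$, so the
open half-spaces over them miss $\widetilde{C(M)}$. These half-spaces are at
distance $d$ from the axis $(0,\infty)$, where $\sinh d=1/\sinh a$. By symmetry,
they cover the part of the plane over the unit circle that is farther than $d$
from the axis. For $d'>d$, the circle of radius $d'$ about the axis in this
plane is thus homotopic, outside $\widetilde{C(M)}$, to the unit circle, which
is essential in $\Omega$. Nearest point retraction does not increase length and
extends to a homotopy equivalence $\Omega\to\partial\widetilde{C(M)}$ \cite{EM}.
It therefore takes our circle to an essential curve of length at most
$2\pi\sinh d'$. Letting $d'\to d$ gives $2\eta\le2\pi/\sinh a$, as claimed.

It follows that $1+e^{2a}\le4(1+\pi^2/\eta^2)$: this is clear if $a\le0$, and
otherwise $1+e^{2a}\le4\cosh^2a$. Teichm\"uller's inequality now gives
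$$\frac{\pi^2}\nu-2\pi\le\log\bigl(16(1+e^{2a})\bigr)
\le\log\bigl(64(1+\pi^2)\bigr)+2\log\frac1{\min\{1,\eta\}}.$$
Finally, $2\pi+\log(64(1+\pi^2))<13<\frac43\pi^2$.
\end{proof}

The lower bound on $m$ is the collar argument of Bridgeman and Canary
\cite[Theorem 2]{BC05} (see also \cite[Appendix A.11]{SW}), which we include.
Let $\beta$ be the bending lamination of $\partial C(M)$. Its length $L(\beta)$
is the total mass of the product of the transverse measure with arclength along
leaves. We need two standard facts.
\begin{enumerate}
\item The Thurston metric arises from $\partial C(M)$ by grafting along $\beta$,
so its area is $2\pi|\chi|+L(\beta)$ (see \cite{KT} and \cite[Lemma 2.9]{BBB}).
\item A simple closed geodesic $\gamma\subset\partial C(M)$ that is
null-homotopic in $M$ has intersection number $i(\beta,\gamma)\ge2\pi$. This is
Fenchel's theorem on total curvature, applied to a lift of $\gamma$ (see
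\cite{BO,Lec}). For a two-dimensional core it holds because $\gamma$ crosses
the folds, which have weight $\pi$, at least twice.
\end{enumerate}

\begin{lemma}\label{lower}
If $\eta\le\sinh^{-1}(1)$, then $\frac\pi2|\chi|\,(m-1)\ge\pi\log(2/\eta)$.
\end{lemma}

\begin{proof}
Let $\gamma$ realize $2\eta$. Its collar has half-width
$w=\log\coth(\eta/2)\ge\log(2/\eta)$. Leaves of $\beta$ are geodesics of $M$, so
$\gamma$ is not a leaf. Through each point of $\gamma\cap\beta$ passes a segment
of a leaf that crosses the whole collar. It has length at least $2w$ and meets
$\gamma$ only once. By (1) and (2),
\[2\pi|\chi|\,(m-1)=L(\beta)\ge2w\,i(\beta,\gamma)\ge4\pi\log(2/\eta).\qedhere\]
\end{proof}

\section{Proofs of the theorems}

Write $\Delta=V_C(M)-V_R(M)$. By Proposition \ref{squeeze}, $\Delta\ge0$, and
$\Delta=0$ exactly when $m=1$, that is, when every component of $\Omega$ is a
round disk.

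\begin{proof}[{\bf Proof of Theorem \ref{incomp}}]
Here $\iota=\infty$ everywhere, so $m\le4$ by Lemma \ref{koebe}. Proposition
\ref{squeeze} gives
$$\Delta\le\frac\pi2(3+\log4)\,|\chi|\le6.89\,|\chi|.$$
The components of $\Omega$ are round disks exactly when the components of
$\partial\widetilde{C(M)}$ are planes, which settles the case of equality.
\end{proof}

\begin{proof}[{\bf Proof of Theorems \ref{eta} and \ref{nu}}]
Some component of $\Omega$ is not simply connected, so $\Delta>0$.

For the upper bounds, combine Proposition \ref{squeeze}, Lemma \ref{upper} and
the tangent line estimate $\log m\le\frac m{32}+\log32-1$ to obtain
$$\Delta\le\frac\pi2|\chi|\Bigl(\frac{33}{32}(32b-8)+\log32-2\Bigr)
\le|\chi|\,(52b-10),$$
where $b=\max\{1,1/\nu\}$. Since $b\le1+1/\nu$, this gives the upper bound in
Theorem \ref{nu}. By Lemma \ref{neck},
$b\le\frac43+\frac2{\pi^2}\log\frac1{\min\{1,\eta\}}$. Since
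$52\cdot\frac43-10<60$ and $104/\pi^2<11$, this gives the upper bound in
Theorem \ref{eta}.

If $\eta\le\sinh^{-1}(1)$, then Proposition \ref{squeeze} and Lemma \ref{lower}
give $\Delta\ge\pi\log(2/\eta)$, which completes Theorem \ref{eta}.

If $\nu\le\frac12$, then Lemma \ref{neck} gives
$\log\frac1\eta\ge\frac{\pi^2}2\bigl(\frac1\nu-\frac43\bigr)>3$. So the previous
bound applies, and
\[\Delta\ge\frac{\pi^3}2\Bigl(\frac1\nu-\frac43\Bigr)+\pi\log2
\ge\frac{15.5}\nu-18.5\ge\frac{15}\nu-18.\qedhere\]
\end{proof}

\end{document}
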